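\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SemiHom}{SemiHom}
\DeclareMathOperator{\cHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\cTor}{\mathcal T\!\mathit{or}}
\DeclareMathOperator{\fHom}{\mathfrak{Hom}}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}\newcommand{\fW}{\mathfrak W}
\newcommand{\fS}{\mathfrak S}\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
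\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\boD}{\mathbb D}\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}\newcommand{\sD}{\mathsf D}
\newcommand{\qcoh}{{\operatorname{\mathsf{--qcoh}}}}
\newcommand{\tors}{{\operatorname{\mathsf{--tors}}}}
\newcommand{\ctrh}{{\operatorname{\mathsf{--ctrh}}}}
\newcommand{\flt}{{\operatorname{\mathsf{--flat}}}}
\newcommand{\co}{\mathsf{co}}\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\sico}{\mathsf{sico}}\newcommand{\sictr}{\mathsf{sictr}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
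\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The geometric semico-semicontra correspondence]
{Contraherent cosheaves on ind-schemes \\ and ind-stacks, and the
geometric \\ semico-semicontra correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define contraherent cosheaves of contramodules on ind-schemes and
ind-stacks, using flat ind-affine charts in place of open subsets.
For a flat, not necessarily affine morphism of ind-schemes
$\fY\to\fX$ whose base is ind-coherent and has a dualizing complex,
we construct an equivalence between the semiderived categories of
quasi-coherent torsion sheaves and of locally cotorsion contraherent
cosheaves of contramodules on~$\fY$.
This is the geometric semimodule-semicontramodule correspondence
predicted by Positselski in 2015.
It holds for ind-stacks as well, provided that the morphism is affine
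or the stacks exhausting $\fY$ have finite cohomological dimension.
We also construct the derived functor of semihomomorphisms.
All our ind-schemes and ind-stacks are countable unions, along finitely
presented closed immersions, of quasi-compact schemes or stacks with
affine diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
A space such as the loop group $G((z))$ is infinite-dimensional in two
ways: it is a union of growing closed subschemes, and each of these
has infinite type.
In the introduction to~\cite{Pfp}, Positselski proposed to separate
the two directions by a flat morphism $\pi\colon\fY\rarrow\fX$.
The base $\fX$ is an ind-Noetherian, or perhaps only ind-coherent,
ind-scheme or ind-stack with a dualizing complex~$\cD^\bu$.
The fibers may be arbitrary quasi-compact semi-separated schemes.
The projection of $G((z))$ to the affine Grassmannian is a typical
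example.

Two kinds of module objects should live on~$\fY$: quasi-coherent torsion
sheaves, and contraherent cosheaves of contramodules.
Each kind should have a \emph{semiderived category}, which is a derived
category of the second kind along the base and an ordinary derived
category along the fibers.
The central prediction of~\cite{Pfp}, called there the geometric
semimodule-semicontramodule correspondence, is that the two semiderived
categories are equivalent.
A semitensor product and a functor of semihomomorphisms were expected
to accompany this equivalence.

\subsection{{}}
The algebraic prototype of the correspondence
is~\cite[Section~6.3]{Psemi}.
The case of a morphism of affine schemes is~\cite[Theorem~5.6]{Pfp},
and relative versions for adic rings are studied in~\cite{Ppt}.
The manuscript~\cite{Pcosh} treats a scheme over a point, as well as
the absolute case $\fY=\fX$ for Noetherian schemes, Noetherian stacks,
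and ind-affine ind-schemes.
Most recently, contraherent cosheaves of contramodules were defined on
locally Noetherian formal schemes in~\cite{Pform}, where the absolute
case is proved for Noetherian formal schemes.

For more general ind-schemes, the sheaf side of the theory is developed
in the book~\cite{Psemten}.
For an affine morphism to an ind-Noetherian ind-scheme, the book
describes the semiderived category of torsion sheaves in terms of
pro-sheaves, and constructs the semitensor product.
To our knowledge, the cosheaf side has been missing even for the
infinite projective space.

\subsection{{}}
In this paper we construct the cosheaf side and prove the correspondence.
Let $\pi\colon\fY=\bigcup_nY_n\rarrow\fX=\bigcup_nX_n$ be a flat morphism
of ind-stacks in the sense of Section~\ref{charts-secn}, with $\fX$
ind-coherent and endowed with a dualizing complex~$\cD^\bu$.
Assume that one of the following conditions holds:
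\begin{enumerate}
\item[(A)] the morphism $\pi$ is affine;
\item[(F)] every $Y_n$ has finite cohomological dimension.
\end{enumerate}
No uniform bound is required in~(F), so this condition
\emph{always holds for ind-schemes}.
Our main result, Theorem~\ref{main}, is a triangulated equivalence
$$
 \boR\fHom(\pi^*\cD^\bu,{-})\colon\ \sD^\sico_\fX(\fY\tors)\ \simeq\
 \sD^\sictr_\fX(\fY\ctrh)\ \colon\pi^*\cD^\bu\odot^\boL{-}.
$$
For $\fY=\fX$ it is the covariant Serre--Grothendieck duality
$\sD^\co(\fX\tors)\simeq\sD^\ctr(\fX\ctrh)$, valid on every ind-coherent
ind-stack with a dualizing complex.
Example~\ref{counterex} shows that some assumption such as (A) or~(F)
is needed for stacks.
The functor of semihomomorphisms is constructed in
Section~\ref{semihom-secn}.

Our cosheaves are always locally cotorsion, and our coderived categories
are those of Becker (which agree with the ones in~\cite{Pfp} in the
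ind-Noetherian case).
We do not treat formal schemes as fibers, a further possibility
mentioned in~\cite{Pfp}.
Nor do we cover the noncommutative and the non-semi-separated cases of
the results cited above.

\subsection{{}}
There are three obstacles.
First, an affine open subscheme of $Y_n$ need not extend to an affine
open subscheme of $Y_{n+1}$, so one cannot count on ind-affine open
subsets.
We use flat countably presented ind-affine charts, which always exist.

Secondly, contraherent cosheaves cannot be reduced modulo an ideal in
general, since colocalization does not commute with tensor products.
The key Proposition~\ref{key} says that the two operations do commute on
a class of cosheaves large enough for resolutions.
The countable presentability of charts is essential here.

Thirdly, the complex $\cD^\bu$ is usually unbounded, and no finite
\v Cech resolution works on the whole of~$\fY$.
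We show that semiacyclicity on both sides is detected by coherent
sheaves on the individual~$X_n$.
The correspondence then follows from the contravariant duality for
coherent sheaves.

This last step follows an idea of Iyengar and Krause~\cite{IK}
(see also~\cite{Mur}).
Passing between cotorsion sheaves and cosheaves, and describing
cosheaves on a stack through a flat covering, are ideas
of~\cite{Pcosh}.
Colocalization of contramodules is studied in~\cite{Pcs}.
Arguments with towers of flat cotorsion objects, like the one in
Proposition~\ref{absolute}, occur in~\cite{Pbc,Pform,Ppro}.

\Section{Torsion Sheaves, Pro-Sheaves, and Charts} \label{charts-secn}

This section fixes the language and constructs the coverings that we
need.

By a \emph{stack} we mean a quasi-compact algebraic stack with affine
diagonal.
A reader interested only in ind-schemes may read ``quasi-compact
semi-separated scheme'' throughout.
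Any morphism from an affine scheme to a stack $Y$ is affine.
The category $Y\qcoh$ of quasi-coherent sheaves is a Grothendieck
category in which every object is a filtered colimit of finitely
presented sheaves.
This is classical for schemes and for Noetherian stacks, and follows
from~\cite{Ryd} in general.
A \emph{sheaf} on a stack will always be quasi-coherent.
The \emph{cohomological dimension} of $Y$ is that of the functor
$\Gamma(Y,{-})$ on $Y\qcoh$.

An \emph{ind-stack} $\fY=\bigcup_nY_n$ is given by a sequence of closed
immersions of finite presentation $Y_0\rarrow Y_1\rarrow\dotsb$ between
stacks.
It is \emph{ind-affine} if all $Y_n$ are affine schemes.
The morphisms $f\colon\fZ\rarrow\fY$ considered below are given by
compatible morphisms $Z_n\rarrow Y_n$ such that
$Z_n=Z_{n+1}\times_{Y_{n+1}}Y_n$.
We call $f$ flat, affine, or surjective if all the morphisms
$Z_n\rarrow Y_n$ are.

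Following~\cite[Section~7.11]{BD} and~\cite[Chapters~2--3]{Psemten}, we
define a \emph{torsion sheaf} $\cM$ and a \emph{pro-sheaf} $\cF$ on $\fY$
as sequences of sheaves $\cM_{(n)}$ and $\cF_n$ on $Y_n$ with isomorphisms
$$
 \cM_{(n)}\simeq\cHom(\cO_{Y_n},\cM_{(n+1)}),\qquad
 \cF_n\simeq\cO_{Y_n}\ot\cF_{n+1}.
$$
The category of torsion sheaves is denoted by $\fY\tors$.
Sheaves on $Y_n$ are regarded as torsion sheaves, so that
$\cM=\bigcup_n\cM_{(n)}$.
A pro-sheaf is \emph{flat} if all $\cF_n$ are flat.
Flat pro-sheaves form an exact category $\fY\flt$, with exact sequences
and coproducts defined levelwise.
Direct images under affine morphisms and inverse images are also defined
levelwise (for inverse images of torsion sheaves, the morphism must be
flat).
They inherit the adjunction and base change isomorphisms.

A \emph{chart} of $\fY$ is a flat morphism $w\colon\fW\rarrow\fY$ such
that $\fW$ is ind-affine and every $w_*\cO_{W_n}$ is a locally countably
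presented $\cO_{Y_n}$-module.
Charts and their morphisms over $\fY$ form an essentially small category
with binary products $\fW\times_\fY\fW'$.

\begin{lem} \label{chart-exists}
Every ind-stack has a surjective chart.
\end{lem}

\begin{proof}
We construct affine schemes $W^n$, smooth surjections $W^n\rarrow Y_n$,
and morphisms $W^{n+1}\times_{Y_{n+1}}Y_n\rarrow W^n$ over~$Y_n$.
Given $W^n$, choose a smooth surjection $W'\rarrow Y_{n+1}$ with $W'$
affine, and put $Z=W'\times_{Y_{n+1}}Y_n$.
Smooth surjections have sections \'etale locally.
Hence there is an affine \'etale covering $E\rarrow Z$ with a morphism
$E\rarrow W^n$ over~$Y_n$.
By~\cite[Tag~04D1]{SP}, one has $E=E'\times_{W'}Z$ for an affine \'etale
$W'$-scheme~$E'$.
Let $W^{n+1}$ be the disjoint union of $E'$ and of the members of
a finite affine open covering of $W'\setminus Z$.

Now put $V_n=\varprojlim_{m\ge n}W^m\times_{Y_m}Y_n$.
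This is an affine scheme, and $V_n=V_{n+1}\times_{Y_{n+1}}Y_n$.
The direct image of $\cO_{V_n}$ on $Y_n$ is the colimit of a sequence of
faithfully flat algebras of finite presentation.
So it is faithfully flat and locally countably presented as a module.
\end{proof}

We fix a surjective chart $p\colon\fV\rarrow\fY$, and write
$V_n=\Spec S_n$ and $\fS=\cO(\fV)=\varprojlim_nS_n$.
Torsion sheaves on $\fV$ are discrete $\fS$-modules.
By faithfully flat descent on every level, $p^*$ identifies $\fY\tors$
with the category of comodules over the exact, colimit-preserving comonad
$p^*p_*$ on discrete modules.
Thus $\fY\tors$ is a Grothendieck category, and its injective objects
are the direct summands of the objects $p_*K$ with $K$ an injective
discrete module.
For such $K$, the $S_n$-modules $K_{(n)}$ are injective.
Flat inverse images and affine direct images of torsion sheaves are
exact and preserve colimits, as one sees on charts.

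The tensor product of a torsion sheaf and a pro-sheaf is the torsion
sheaf $\cM\ot\cF=\varinjlim_n\cM_{(n)}\ot\cF_n$.
It preserves colimits in $\cM$ and satisfies the projection formula
$\cM\ot p_*F\simeq p_*(p^*\cM\ot F)$.
For a sheaf $\cK$ on $Y_n$, we denote by $\cHom(\cK,\cM)$ the object of
$Y_n\qcoh$ representing the functor $\Hom(\cK\ot{-},\cM_{(n)})$.
When $\cK$ is finitely presented, this is the usual sheaf of
homomorphisms, and it commutes with flat inverse images and with
filtered colimits in~$\cM$.
For any $\cK$ and any $S_n$-module $E$, adjunction gives
\begin{equation} \label{adjunctions}
 \cHom(\cK,p_*E)\simeq p_*\Hom_{S_n}(p^*\cK,E),\quad\
 \Ext^*_{Y_n}(\cK,p_*E)\simeq\Ext^*_{S_n}(p^*\cK,E).
\end{equation}
In particular, the sheaves $p_*E$ have no higher cohomology.
We write $E^+=\Hom_{\mathbb Z}(E,\mathbb Q/\mathbb Z)$ for the character
module.

\Section{Contraherent Cosheaves of Contramodules}

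A \emph{contramodule} over $\fS=\varprojlim_nS_n$ is a module over the
monad $I\longmapsto\fS[[I]]=\varprojlim_nS_n^{(I)}$ on the category of
sets.
Contramodules form an abelian category with exact products, in which the
free objects $\fS[[I]]$ are projective.
We denote its morphism and extension groups by $\Hom^\fS$ and
$\Ext^{\fS,*}$.
Every $S_n$-module is a contramodule.
The following facts hold for any ind-affine~$\fV$; they are proved
in~\cite[Sections~5--7]{PR}.

\begin{thm} \label{contra-facts}
\textup{(a)} The functor $(F_n)\longmapsto\varprojlim_nF_n$ from
pro-sheaves on\/ $\fV$ to\/ $\fS$-contramodules is fully faithful.
The contramodules in its essential image are called \emph{separated},
and those coming from flat pro-sheaves are called \emph{flat}. \par
\textup{(b)} Flat contramodules are closed under extensions, coproducts,
and kernels of surjections.
Their category is equivalent to\/ $\fV\flt$ as an exact category. \par
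\textup{(c)} Call a contramodule $C$ \emph{cotorsion} if\/
$\Ext^{\fS,1}(G,C)=0$ for all flat~$G$.
Then every contramodule is a quotient of a flat one by a cotorsion
subcontramodule. \qed
\end{thm}

We identify pro-sheaves on $\fV$ with separated contramodules.
By~(b), a free resolution of a flat contramodule $G$ reduces to a free
resolution of~$G_n$.
Hence $\Ext^{\fS,*}(G,E)=\Ext^*_{S_n}(G_n,E)$ for every $S_n$-module~$E$.

\begin{lem} \label{pd-one}
Let $G$ be a flat contramodule such that all the $S_n$-modules $G_n$ are
countably presented, and let $F$ be a separated cotorsion contramodule.
Then\/ $\Ext^{>0}_{S_n}(G_n,E)=0$ for every quotient $E$ of a finite
direct sum of copies of~$F_n$.
\end{lem}

\begin{proof}
Countably presented flat modules have projective dimension at most~$1$.
So it suffices to show that $\Ext^{\fS,1}(G,F_n)=0$.
Since $F$ is cotorsion, this group embeds into $\Ext^{\fS,2}(G,Q)$,
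where $Q=\ker(F\to F_n)$.
Put $Q^m=\ker(F_m\to F_n)$ for $m\ge n$.
The maps $Q^{m+1}\rarrow Q^m$ are surjective, so there is an exact
sequence
$$\textstyle
 0\rarrow Q\rarrow\prod_mQ^m\rarrow\prod_mQ^m\rarrow0.
$$
The functor $\Ext^{\fS,2}(G,{-})$ vanishes on $S_m$-modules for all~$m$.
Hence the maps $\Ext^{\fS,1}(G,Q^{m+1})\rarrow\Ext^{\fS,1}(G,Q^m)$ are
surjective, and
$\Ext^{\fS,2}(G,Q)=\varprojlim^1_m\Ext^{\fS,1}(G,Q^m)=0$.
\end{proof}

Let us call an additive functor $h$ from $(\fY\flt)^{\mathsf{op}}$ to
abelian groups a \emph{cotorsion functor} on $\fY$ if it is exact and
takes coproducts to products.

\begin{lem} \label{cotorsion-functors}
The rule $Q\longmapsto\Hom^\fS({-},Q)$ is an equivalence between
cotorsion\/ $\fS$-contramodules and cotorsion functors on\/~$\fV$.
A contramodule $Q$ is cotorsion whenever\/ $\Hom^\fS({-},Q)$ is exact on
flat contramodules.
\end{lem}

\begin{proof}
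A flat contramodule is a quotient of a free one by a flat one; this
proves the second assertion.
Let $h$ be a cotorsion functor and $Q=h(\fS)$.
An element of $\fS[[I]]$ is a morphism $\fS\rarrow\fS[[I]]$, so it induces
a map $Q^I\rarrow Q$.
These maps make $Q$ a contramodule, and $h=\Hom^\fS({-},Q)$ on free
contramodules.
Both functors are left exact, so free presentations extend the
identification to all flat contramodules.
The same argument applies to morphisms of functors.
\end{proof}

An \emph{atlas} of $\fY$ is a full subcategory $\bB$ of the category of
charts that is closed under binary products and contains a surjective
chart.
For example, all charts form an atlas.
We fix an atlas $\bB$ and assume that it contains~$p$.

Here is our basic definition.
A (locally cotorsion) \emph{contraherent cosheaf of contramodules} $\fP$
on $\fY$, or a \emph{cosheaf} for short, assigns to every $\fW\in\bB$ an
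$\cO(\fW)$-contramodule $\fP[\fW]$.
It assigns to every morphism $f\colon\fW'\rarrow\fW$ in $\bB$,
functorially, a \emph{corestriction} map of $\cO(\fW)$-contramodules
$\fP[\fW']\rarrow\fP[\fW]$.
The axioms are:
\begin{itemize}
\item all the contramodules $\fP[\fW]$ are cotorsion;
\item whenever $f$ is flat, the induced map
$\fP[\fW']\rarrow\Hom^{\cO(\fW)}(\cO(\fW'),\fP[\fW])$ is an isomorphism.
\end{itemize}
Let $\fP_\fW$ be the cotorsion functor represented by $\fP[\fW]$.
By Lemma~\ref{cotorsion-functors}, the second axiom says that
$\fP_{\fW'}\simeq\fP_\fW\circ f_*$.
Restriction of scalars along $f$ corresponds to composition with~$f^*$.

The axioms are preserved by extensions and products.
So cosheaves form an exact category $\fY\ctrh$ with exact products,
exactness being checked on charts.
A morphism of cosheaves is an admissible epimorphism if and only if it is
surjective on all the groups $\fP_\fW(G)$, where $G\in\fW\flt$.

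\begin{ex}
Let $\fY$ be a quasi-compact semi-separated scheme, or a semi-separated
Noetherian formal scheme, with an open covering~$\mathbf W$.
The finite disjoint unions of affine open subsets subordinate to
$\mathbf W$ form an atlas.
For this atlas, our axioms are those of a locally cotorsion
$\mathbf W$-locally contraherent cosheaf in~\cite{Pcosh,Pform}.
\end{ex}

A cotorsion functor $h$ on $\fY$ defines a cosheaf $h^\sharp$ by the rule
$h^\sharp_\fW=h\circ w_*$.
The corestriction along $f$ is induced by the morphisms
$w_*G\rarrow w'_*f^*G$, where $w'=wf$.
We use this construction in three ways.
\begin{enumerate}
\item For a torsion sheaf $\cM$ and an injective torsion sheaf $\cJ$, put
$\fHom(\cM,\cJ)=\Hom(\cM\ot{-},\cJ)^\sharp$.
Thus $\fHom(\cM,\cJ)[\fW]=\Hom(w_*w^*\cM,\cJ)$.
\item For a morphism $q\colon\fZ\rarrow\fY$ with $\fZ$ ind-affine and a
cotorsion $\cO(\fZ)$-contramodule $Q$, put
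$q_!Q=\Hom^{\cO(\fZ)}(q^*{-},Q)^\sharp$.
Thus $(q_!Q)[\fW]=\Hom^{\cO(\fZ)}(\cO(\fW\times_\fY\fZ),Q)$.
\item For a pro-sheaf $\cF$ such that $\Hom({-},\cF)$ is exact on
$\fY\flt$, put $\cF^\sharp=\Hom({-},\cF)^\sharp$.
If $Q$ in~(2) is separated, then $q_!Q=(q_*Q)^\sharp$.
\end{enumerate}
Furthermore, let $\pi\colon\fY\rarrow\fX$ be an affine morphism, and let
$\bA$ be an atlas of $\fX$ whose pull-back is contained in~$\bB$.
By base change, the rule $(\pi_!\fP)[\fU]=\fP[\fU\times_\fX\fY]$ defines
a cosheaf on $\fX$, and $\pi_!(\cF^\sharp)=(\pi_*\cF)^\sharp$.
The functors $q_!$ and $\pi_!$ are exact and preserve products.

\begin{lem} \label{projectives}
\textup{(a)} The functor $p_!$ is left adjoint to\/
$\fP\longmapsto\fP[\fV]$. \par
\textup{(b)} The cosheaves $p_!G$, where $G$ is a flat cotorsion
contramodule, are projective.
Every cosheaf is an admissible quotient of one of them.
\end{lem}

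\begin{proof}
Part~(a): let $a$ and $b$ be the projections of $\fW\times_\fY\fV$ to $\fW$
and~$\fV$.
The second axiom for $b$ identifies $(p_!\fP[\fV])[\fW]$ with
$\fP[\fW\times_\fY\fV]$.
So corestriction along $a$ defines a morphism
$\epsilon\colon p_!\fP[\fV]\rarrow\fP$.
Restriction of functions to the diagonal defines a morphism
$\eta\colon Q\rarrow(p_!Q)[\fV]$.
For $Q=\fP[\fV]$, the map $\eta$ becomes the corestriction along the
diagonal, which is a section of~$a$.
This proves one adjunction identity.
For $\fP=p_!Q$, the map $\epsilon$ is induced by the unit
$\mathrm{Id}\rarrow p_*p^*$, while $\eta$ is induced by the counit
$p^*p_*\rarrow\mathrm{Id}$.
So the other identity follows from that for the pair $(p^*,p_*)$.

Part~(b): projectivity follows from~(a).
On $G\in\fW\flt$, the morphism $\epsilon$ acts as the map
$\fP_\fW(a_*a^*G)\rarrow\fP_\fW(G)$.
This map is surjective, because $a$ is faithfully flat and hence
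$G\rarrow a_*a^*G$ is an admissible monomorphism.
Next, choose an exact sequence
$0\rarrow C\rarrow G\rarrow\fP[\fV]\rarrow0$ as in
Theorem~\ref{contra-facts}(c).
Then $G$ is cotorsion as well as flat, and
$p_!G\rarrow p_!\fP[\fV]\rarrow\fP$ is an admissible epimorphism.
\end{proof}

We call a pro-sheaf on $\fY$ \emph{special} if it is a direct summand of
$p_*F$ for a separated cotorsion contramodule~$F$.

\begin{lem} \label{sharp-ff}
The functor $\cF\longmapsto\cF^\sharp$ is fully faithful on special
pro-sheaves.
\end{lem}

\begin{proof}
By Lemma~\ref{projectives}(a), we must show that the map
$\Hom(p_*F,\cF')\rarrow\Hom^\fS(F,\cF'^\sharp[\fV])$ is bijective.
This map is defined for every separated $F$, and it is bijective for free
$F$ by the definition of~$\cF'^\sharp$.
Every separated $F$ is a cokernel of a morphism of free contramodules.
Cokernels of pro-sheaves are computed levelwise, so $p_*$ preserves them.
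\end{proof}

\begin{lem} \label{pro-hom}
Let $\cM$ be a torsion sheaf and $\cJ$ an injective torsion sheaf.
Then the functor $\cF\longmapsto\Hom(\cM\ot\cF,\cJ)$ on pro-sheaves is
represented by a special pro-sheaf $\cH(\cM,\cJ)$.
For a finitely presented sheaf $\cL$ on $Y_n$, evaluation induces an
isomorphism
$$
 \cL\ot\cH(\cM,\cJ)\simeq\cHom(\cHom(\cL,\cM),\cJ).
$$
\end{lem}

\begin{proof}
We may assume that $\cJ=p_*K$ with $K$ injective.
Put $M=p^*\cM$ and $H_n=\Hom_{S_n}(M_{(n)},K_{(n)})$.
Since $K_{(n)}$ is injective, we have
\begin{equation} \label{evaluation}
 L\ot_{S_n}H_n\simeq\Hom_{S_n}(\Hom_{S_n}(L,M_{(n)}),K_{(n)})
\end{equation}
for every finitely presented $S_n$-module~$L$.
The case $L=S_{n-1}$ shows that $H=(H_n)$ is a pro-sheaf on~$\fV$.
For any pro-sheaf $G$ on $\fV$ we have $\Hom(G,H)=\Hom(M\ot G,K)$.
This is an exact functor of a flat $G$, so $H$ is cotorsion.
By adjunction, $p_*H$ represents the required functor.
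The last assertion follows from \eqref{adjunctions}
and~\eqref{evaluation}.
\end{proof}

Clearly, $\cH(\cM,\cJ)^\sharp=\fHom(\cM,\cJ)$.
The \emph{contratensor product} $\cM\odot\fP$ is the torsion sheaf
determined by the isomorphisms
$\Hom(\cM\odot\fP,\cJ)\simeq\Hom(\fP,\fHom(\cM,\cJ))$, natural in the
injective torsion sheaf~$\cJ$.
By the last two lemmas, $\cM\odot\cF^\sharp=\cM\ot\cF$ for special~$\cF$.
For an arbitrary $\fP$, one obtains $\cM\odot\fP$ as a cokernel, using
Lemma~\ref{projectives}(b).

\Section{Pro-Sheaves Flat over the Base}

The goal of this section is to find a class of cosheaves that can be
tensored with coherent sheaves on the base.

A stack $X$ is \emph{coherent} if it admits a faithfully flat morphism
from the spectrum of a coherent ring.
Finitely presented sheaves on $X$ are then called \emph{coherent}; they
are closed under kernels, cokernels, $\ot$, and $\cHom$.
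For a flat morphism $\Spec S\rarrow X$, the inverse image of a coherent
sheaf has a resolution by finitely generated free $S$-modules, since
this property is local in the fpqc topology.

From now on, $\pi\colon\fY\rarrow\fX$ is a flat morphism and $\fX$ is
\emph{ind-coherent}, i.~e., all $X_n$ are coherent.
A \emph{coherent sheaf on} $\fX$ is a coherent sheaf on one of the~$X_n$.
The category $\fX\tors$ is locally coherent, and these are its finitely
presented objects.
A pro-sheaf $\cF$ on $\fY$ is called \emph{$\fX$-flat}, and a torsion
sheaf $\cM$ is called \emph{$\fX$-fp-injective}, if the respective functor
$$
 \cN\longmapsto\pi^*\cN\ot\cF,\qquad
 \cN\longmapsto\cHom(\pi^*\cN,\cM)
$$
is exact on coherent sheaves on~$\fX$.
These definitions also apply to any ind-affine ind-scheme flat over $\fX$
in place of~$\fY$.
In particular, an $\fX$-flat contramodule is separated by definition.

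\begin{lem} \label{X-flat}
\textup{(a)} Let $\cF$ be an\/ $\fX$-flat pro-sheaf, $\cN$ a coherent
sheaf on $X_n$, and $\cE\in\fX\tors$.
Then $\cTor_{>0}^{Y_n}(\pi^*\cN,\cF_n)=0$ and
$$
 \pi^*\cHom(\cN,\cE)\ot\cF\simeq\cHom(\pi^*\cN,\,\pi^*\cE\ot\cF).
$$
For $\fY=\fX$, the $\fX$-flat pro-sheaves are the flat ones. \par
\textup{(b)} The class of\/ $\fX$-flat\/ $\fS$-contramodules is closed
under products and kernels of surjections.
The functors $p^*\pi^*\cN\ot{-}$ preserve products and short exact
sequences in this class.
\end{lem}

\begin{proof}
Part~(a): passing to filtered colimits, we see that $\pi^*({-})\ot\cF_n$
is exact on $X_n\qcoh$.
Let $u\colon\Spec R\rarrow X_n$ be flat, and apply this exact functor to
the sheaves $u_*A$, where $A$ ranges over $R$-modules.
By base change and the projection formula, the inverse image of $\cF_n$
on $Y_n\times_{X_n}\Spec R$ is flat over~$R$.
So $\cF_n$ is flat over $X_n$ in the usual sense, which gives the first
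and the last assertion.
Both sides of the displayed formula preserve filtered colimits in $\cE$,
so we may assume, increasing $n$, that $\cE$ is a sheaf on~$X_n$.
Locally, the formula is then the isomorphism
$\Hom_R(N,E)\ot_RF\simeq\Hom_R(N,E\ot_RF)$ for $N$ finitely presented
and $F$ flat.

Part~(b): tensoring with a finitely presented module preserves products.
So the levelwise product of $\fX$-flat pro-sheaves on $\fV$ is an
$\fX$-flat pro-sheaf.
By the vanishing of $\cTor$, so is the levelwise kernel of a surjection,
and the resulting short sequence stays exact after tensoring
with $p^*\pi^*\cN$.
Finally, $\varprojlim_n$ preserves products and kernels.
\end{proof}

We call a pro-sheaf on $\fY$ \emph{$\pi$-special} if it is a direct
summand of $p_*F$ for an $\fX$-flat cotorsion contramodule~$F$.
We call a torsion sheaf \emph{$\pi$-special} if it is $\fX$-fp-injective
and is a direct summand of some~$p_*M$.

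\begin{cor} \label{special}
\textup{(a)} Products of $\pi$-special pro-sheaves exist in the category
of pro-sheaves and are $\pi$-special.
They are preserved by the functor\/~$\sharp$ and by the functors
$\pi^*\cN\ot{-}$ with values in $Y_n\qcoh$. \par
\textup{(b)} Injective torsion sheaves are $\pi$-special, and direct sums
of $\pi$-special torsion sheaves are $\pi$-special. \par
\textup{(c)} If $\cM$ is\/ $\fX$-fp-injective and $\cJ$ is injective,
then $\cH(\cM,\cJ)$ is $\pi$-special. \par
\textup{(d)} If $\cE\in\fX\tors$ is such that $\cHom({-},\cE)$ is exact on
coherent sheaves, and $\cF$ is a $\pi$-special pro-sheaf, then
$\pi^*\cE\ot\cF$ is $\pi$-special.
\end{cor}

\begin{proof}
Part~(a) follows from Lemma~\ref{X-flat}(b), since $p_*$ preserves
products.
Part~(b) follows from~\eqref{adjunctions}, since $p_*$ and
$\cHom(\pi^*\cN,{-})$ preserve direct sums.
Part~(c) follows from~\eqref{evaluation}, and part~(d) from
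Lemma~\ref{X-flat}(a) and the projection formula.
\end{proof}

\begin{prop} \label{key}
Let $\cF$ be a $\pi$-special pro-sheaf and $w\colon\fW\rarrow\fY$ a chart
in\/~$\bB$.
Then the contramodule $\cF^\sharp[\fW]$ is\/ $\fX$-flat.
For every coherent sheaf $\cN$ on $X_n$, there is a natural isomorphism
$$
 w^*\pi^*\cN\ot\cF^\sharp[\fW]\simeq
 \Hom_{Y_n}(w_*\cO_{W_n},\,\pi^*\cN\ot\cF),
$$
and\/ $\Ext^{>0}_{Y_n}(w_*\cO_{W_n},\,\pi^*\cN\ot\cF)=0$.
\end{prop}

\begin{proof}
The functor $w^!=\Hom_{Y_n}(w_*\cO_{W_n},{-})$, with values in
$\cO(W_n)$-modules, is right adjoint to~$w_*$.
Put $H_n=w^!\cF_n$, so that $\cF^\sharp[\fW]=\varprojlim_nH_n$ as a
contramodule.
The projection formula provides a natural map
\begin{equation} \label{key-map}
 w^*\pi^*\cN\ot H_n\rarrow w^!(\pi^*\cN\ot\cF_n).
\end{equation}
To study it, we may assume that $\cF=p_*F$ with $F$ an $\fX$-flat
cotorsion contramodule.
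Put $N=p^*\pi^*\cN$ and $G=\cO(\fW\times_\fY\fV)$.
The $S_m$-modules $G_m$ are flat and countably presented.
So the vanishing of $\Ext$ follows from~\eqref{adjunctions} and
Lemma~\ref{pd-one}.

We have $H_n=\Hom_{S_n}(G_n,F_n)$.
This is a module over the ring $G_n$, and the inverse images of
$w^*\pi^*\cN$ and $N$ on $\Spec G_n$ agree.
Hence \eqref{key-map} is the natural map
$$
 N\ot_{S_n}\Hom_{S_n}(G_n,F_n)\rarrow\Hom_{S_n}(G_n,\,N\ot_{S_n}F_n).
$$
Let $L_\bu$ be a resolution of $N$ by finitely generated free modules.
By Lemma~\ref{X-flat}(a), the complex $L_\bu\ot F_n$ is a resolution of
$N\ot F_n$.
All its syzygy modules are quotients of finite direct sums of copies
of~$F_n$.
By Lemma~\ref{pd-one}, the functor $\Hom_{S_n}(G_n,{-})$ preserves
the exactness of this resolution.
Since $\Hom_{S_n}(G_n,L_\bu\ot F_n)=L_\bu\ot H_n$, the map~\eqref{key-map}
is an isomorphism.

Taking $\cN=\cO_{X_{n-1}}$, we see that $(H_n)$ is a pro-sheaf on~$\fW$.
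The right-hand side of~\eqref{key-map} is exact in $\cN$ by the vanishing
of $\Ext^1$, so this pro-sheaf is $\fX$-flat.
\end{proof}

\Section{Coderived and Contraderived Categories of the Base}

A complex in a Grothendieck category is \emph{coacyclic} (in the sense of
Becker) if all its morphisms to complexes of injectives are homotopic to
zero.
Bounded below acyclic complexes are coacyclic.
An exact colimit-preserving functor between Grothendieck categories
preserves coacyclicity, because its right adjoint preserves injectives.

A complex of cosheaves is \emph{contraacyclic} if it belongs to the
smallest triangulated subcategory of the homotopy category that is closed
under products and contains the totalizations of short exact sequences of
complexes.
Exact product-preserving functors preserve contraacyclicity.
All morphisms from complexes of projectives to contraacyclic complexes
are homotopic to zero, since this holds for the totalizations.
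The quotients of the homotopy categories by these two classes are the
coderived category $\sD^\co$ and the contraderived category~$\sD^\ctr$.

In a locally coherent Grothendieck category, a complex $C^\bu$ is
\emph{pure acyclic} if $\Hom(N,C^\bu)$ is acyclic for all finitely
presented~$N$.
An object $E$ is \emph{fp-injective} if $\Hom({-},E)$ is exact on finitely
presented objects.
It is \emph{pure-injective} if $\Hom({-},E)$ is exact on filtered colimits
of split short exact sequences.
We will use the following known results.

\begin{thm} \label{co-facts}
\textup{(a)} In a Grothendieck category, every complex has a morphism
with coacyclic cone to a complex of injectives.
The coderived category is well generated. \par
\textup{(b)} In a locally coherent Grothendieck category, every morphism
from a pure acyclic complex to a complex of pure-injectives is homotopic
to zero.
In particular, pure acyclic complexes are coacyclic. \par
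\textup{(c)} In a locally coherent Grothendieck category, a coacyclic
complex of fp-injectives is pure acyclic.
\end{thm}

\begin{proof}
For~(a), which goes back to Neeman and Krause,
see~\cite[Section~9]{PS}.
Parts (b) and~(c) are due to \v S\v tov\'\i\v cek
\cite[Section~5 and Theorem~6.12]{Sto}.
\end{proof}

\begin{lem} \label{resolutions}
For every complex of cosheaves\/ $\fP^\bu$ on\/ $\fY$, there are a complex
of $\pi$-special pro-sheaves $\cF^\bu$ and a morphism
$(\cF^\bu)^\sharp\rarrow\fP^\bu$ with contraacyclic cone.
\end{lem}

\begin{proof}
We argue as in~\cite[Theorem~5.1(b)]{Pfp}.
By Lemma~\ref{projectives}(b), the complex $\fP^\bu$ has a left
resolution by complexes whose terms have the form $p_!G=(p_*G)^\sharp$,
with $G$ flat and cotorsion.
Totalize the resolution by taking products.
By Corollary~\ref{special}(a) and Lemma~\ref{sharp-ff}, the result has the
form $(\cF^\bu)^\sharp$.
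The cone $C$ of its morphism to $\fP^\bu$ is the limit of the
totalizations $C_k$ of the canonical truncations of the augmented
resolution.
These are contraacyclic, and the maps $C_{k+1}\rarrow C_k$ are termwise
admissible epimorphisms.
The exact sequence $0\rarrow C\rarrow\prod_kC_k\rarrow\prod_kC_k\rarrow0$
shows that $C$ is contraacyclic.
\end{proof}

Fix an atlas $\bA$ of $\fX$ with a surjective chart
$u\colon\fU\rarrow\fX$.
We call the injective objects of the exact category $\fX\flt$ \emph{flat
cotorsion pro-sheaves}.
Let $q\colon\fZ\rarrow\fX$ be a flat morphism with $\fZ$ ind-affine, and
let $F$ be an $\fX$-flat cotorsion $\cO(\fZ)$-contramodule.
Then $q_*F$ is a flat cotorsion pro-sheaf, by the projection formula and
adjunction.

\begin{prop} \label{absolute}
Let $\cF^\bu$ be a complex of flat cotorsion pro-sheaves on\/~$\fX$.
Then $(\cF^\bu)^\sharp$ is a complex of projective cosheaves, and the
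following conditions are equivalent:
\begin{enumerate}
\item $(\cF^\bu)^\sharp$ is contraacyclic;
\item $\cF^\bu$ is contractible;
\item $\Gamma(X_n,\,\cN\ot\cF^\bu)$ is acyclic for all $n$ and all coherent
sheaves $\cN$ on~$X_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF$ be a flat cotorsion pro-sheaf, and put $F_n=(u^*\cF_n)^{++}$.
The functor $({-})^{++}$ is exact and commutes with tensoring by finitely
presented modules.
So $F=(F_n)$ is an $\fX$-flat pro-sheaf on~$\fU$.
It is cotorsion, because
$\Hom(G,F)=(\varinjlim_nG_n\ot(u^*\cF_n)^+)^+$ is an exact functor of a
flat~$G$.
The morphism $\cF\rarrow u_*F$ becomes injective after tensoring with any
coherent sheaf, so it is an admissible monomorphism in $\fX\flt$.
Hence $\cF$ is a direct summand of~$u_*F$.
In particular, it is special.

Choose an exact sequence $0\rarrow C\rarrow G\rarrow F\rarrow0$ with $G$
flat and $C$ cotorsion; then $G$ is cotorsion as well.
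By Lemma~\ref{X-flat}(b), the contramodule $C$ is $\fX$-flat, and $u_*$
takes our sequence to an exact sequence in $\fX\flt$.
The latter splits, since $u_*C$ is a flat cotorsion pro-sheaf.
Thus $\cF^\sharp$ is a direct summand of the projective cosheaf~$u_!G$.

A contraacyclic complex of projectives is contractible, so
(1)~implies~(2) by Lemma~\ref{sharp-ff}.
Obviously, (2) implies (1) and~(3).

Assume~(3).
By flatness, for a coherent sheaf $\cN$ on $X_n$ we have
$$
 \Hom_{X_n}(\cN,\cF_n^\bu)=
 \Gamma(X_n,\,\cHom(\cN,\cO_{X_n})\ot\cF^\bu).
$$
So $\cF_n^\bu$ is pure acyclic in $X_n\qcoh$.
Its terms are direct summands of direct images of character modules,
hence pure-injective.
By Theorem~\ref{co-facts}(b), the complex $\cF_n^\bu$ is contractible.
Now
$$
 \Hom(\cF^\bu,\cF^\bu)=
 \varprojlim\nolimits_n\Hom_{X_n}(\cF_n^\bu,\cF_n^\bu),
$$
and it remains to see that this tower of acyclic complexes has surjective
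transition maps.
We may replace each term in the second argument by $u_*F$, with $F$ as in
the first paragraph.
The kernel of the surjection $F_{n+1}\rarrow F_n$ is a character module,
so $\Ext^1$ from any flat module to it vanishes.
Hence every map from a flat $\cO(U_{n+1})$-module to $F_n$ lifts
to~$F_{n+1}$, as required.
\end{proof}

Together with Lemma~\ref{resolutions} for $\pi=\mathrm{id}$, the
proposition identifies $\sD^\ctr(\fX\ctrh)$ with the homotopy category of
projective cosheaves.
So on $\fX$ our contraderived category also agrees with Becker's.

\Section{Semiderived Categories}

In this section we define the two semiderived categories and show how
coherent sheaves on the base detect their zero objects.

Exactness of a complex of sheaves is tested by localization, and that of
a complex of cosheaves by colocalization.
The next lemma compares the two tests.
It is a descendability statement in the sense of Mathew~\cite{Mat};
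for closely related results on stacks, see~\cite{Hal,Jia}.

\begin{lem} \label{descent}
Let $Y$ be a stack of cohomological dimension $d<\infty$, with a
surjective chart $p\colon V=\Spec S\rarrow Y$. \par
\textup{(a)} If $\cG$ is a flat, locally countably presented sheaf, then\/
$\Ext^i_Y(\cG,{-})=0$ for $i>d+1$.
Consequently, $\Hom(\cG,\cK^\bu)$ computes\/ $\boR\Hom(\cG,\cK^\bu)$ for
any complex $\cK^\bu$ such that\/ $\Ext^{>0}(\cG,\cK^j)=0$ for all~$j$. \par
\textup{(b)} If\/ $\boR\Hom(p_*\cO_V,\cK^\bu)=0$, then the complex of
sheaves $\cK^\bu$ is acyclic.
\end{lem}

\begin{proof}
Part~(a): by descent, $\cG$ is a countably presented object of $Y\qcoh$.
So it is the colimit of a sequence of finitely presented sheaves~$\cL_r$.
By flatness, for every $r$ there is $s>r$ such that
$p^*\cL_r\rarrow p^*\cL_s$ factors through a finitely generated free
module.
Let $\cJ^\bu$ be an injective resolution of a sheaf~$\cM$.
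Applying $p^*$, we see that the cohomology sheaves of
$\cHom(\cL_r,\cJ^\bu)$ in any positive degree form a pro-zero tower.
The terms of these complexes have no higher cohomology
by~\eqref{adjunctions}.
The hypercohomology spectral sequence now shows that the tower
$\Ext^i(\cL_r,\cM)$ is pro-zero for $i>d$.
The Milnor exact sequence gives $\Ext^i(\cG,\cM)=0$ for $i>d+1$.
The second assertion follows by dimension shifting in the cone of
a homotopy injective resolution of $\cK^\bu$ with injective terms.

Part~(b): put $\cA=p_*\cO_V$ and $\bar\cA=\cA/\cO_Y$.
Consider the exact sequence of flat, locally countably presented sheaves
$$
 0\to\cO_Y\to\cA\to\cA\ot\bar\cA\to\dotsb\to
 \cA\ot\bar\cA^{\ot(d+1)}\to\bar\cA^{\ot(d+2)}\to0,
$$
and let $\cB^\bu$ be the complex formed by its $d+2$ middle terms.
By~(a), the class of this extension vanishes.
So $\cO_Y\rarrow\cB^\bu$ has a retraction in the derived category.

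Iterating the embedding $\cM\rarrow p_*((p^*\cM)^{++})$, construct a right
resolution $\cO_Y\rarrow\cC^\bu$.
It stays exact after tensoring with any sheaf, and
$\Ext^{>0}(\cB^i,\cC^j)=0$ by~\eqref{adjunctions}.
So the retraction is represented by a morphism of complexes
$\cB^\bu\rarrow\cC^\bu$ under~$\cO_Y$.
Totalizing by direct sums, we obtain morphisms
$$
 \cK^\bu\rarrow\cB^\bu\ot\cK^\bu\rarrow\cC^\bu\ot\cK^\bu.
$$
Their composition is a quasi-isomorphism, as one sees by writing the
augmented resolution as the union of its canonical truncations.
Thus $\cK^\bu$ is a direct summand of $\cB^\bu\ot\cK^\bu$ in the derived
category.
The latter complex is a finitely iterated extension of direct images of
complexes of $S$-modules.
Since $S$ generates the derived category of $S$-modules and $p_*$
preserves direct sums, $\cK^\bu$ lies in the localizing subcategory
generated by~$\cA$.
By assumption it is right orthogonal to this subcategory, so it is zero.
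\end{proof}

For the rest of the paper we assume that condition (A) or~(F) from the
introduction holds.
In case~(A), the atlas $\bB$ is supposed to contain the pull-back of~$\bA$;
this holds, e.~g., when $\bB$ consists of all charts.
Let $\cM^\bu$ be a complex of torsion sheaves and $\fP^\bu$ a complex of
cosheaves on~$\fY$.
\begin{enumerate}
\item[(A)] If $\pi$ is affine, we call $\cM^\bu$ \emph{semiacyclic} when
$\pi_*\cM^\bu$ is coacyclic, and $\fP^\bu$ \emph{semiacyclic} when
$\pi_!\fP^\bu$ is contraacyclic.
\item[(F)] In the other case we impose the same conditions locally
on~$\fY$.
For every chart $w\colon\fW\rarrow\fY$ in $\bB$, the morphism $\pi w$ is
affine.
We require all the complexes $(\pi w)_*w^*\cM^\bu$ to be coacyclic, or
all the complexes $(\pi w)_!\,\fP^\bu[\fW]$ to be contraacyclic.
\end{enumerate}
In either case, coacyclic and contraacyclic complexes on $\fY$ are
semiacyclic.
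The quotients of the homotopy categories by the semiacyclic complexes are
the \emph{semicoderived category} $\sD^\sico_\fX(\fY\tors)$ and the
\emph{semicontraderived category} $\sD^\sictr_\fX(\fY\ctrh)$.
Definition~(A) follows~\cite[Section~5]{Pfp}.
For torsion sheaves over an ind-Noetherian ind-scheme, it is the
definition of~\cite{Psemten}.

To treat both cases at once, put $\cA_n=\cO_{Y_n}$ in case~(A) and
$\cA_n=p_*\cO_{V_n}$ in case~(F).
Call a complex of sheaves $\cK^\bu$ on $Y_n$ \emph{negligible} if
the complex of groups $\Gamma(Y_n,\,\cA_n\ot\cK^\bu)$ is acyclic.
In case~(F), this simply means that $\cK^\bu$ is acyclic.
If $\Ext^{>0}(\cA_n,\cK^j)=0$ for all $j$, then
\begin{equation} \label{negligible}
 \cK^\bu\text{ is negligible}\iff
 \Hom_{Y_n}(\cA_n,\cK^\bu)\text{ is acyclic}.
\end{equation}
This is a tautology in case~(A), and follows from Lemma~\ref{descent} in
case~(F).

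\begin{prop} \label{criteria}
\textup{(a)} A complex $\cM^\bu$ of $\pi$-special torsion sheaves is
semiacyclic if and only if $\cHom(\pi^*\cN,\cM^\bu)$ is negligible for all
coherent sheaves $\cN$ on\/~$\fX$. \par
\textup{(b)} For a complex $\cF^\bu$ of $\pi$-special pro-sheaves,
$(\cF^\bu)^\sharp$ is semiacyclic if and only if $\pi^*\cN\ot\cF^\bu$ is
negligible for all coherent sheaves $\cN$ on\/~$\fX$.
\end{prop}

\begin{proof}
Part~(a): in cases (A) and~(F), respectively, we have
\begin{align*}
 \Hom(\cN,\pi_*\cM^\bu)&=\Gamma(Y_n,\cHom(\pi^*\cN,\cM^\bu)),\\
 \Hom(\cN,(\pi w)_*w^*\cM^\bu)&=\Gamma(W_n,w^*\cHom(\pi^*\cN,\cM^\bu)).
\end{align*}
The right-hand sides are termwise exact functors of~$\cN$.
In the first line this uses the fact that the sheaves
$\cHom(\pi^*\cN,\cM^j)$ have no higher cohomology, by~\eqref{adjunctions}.
So the direct images in question are complexes of fp-injective objects of
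$\fX\tors$, and Theorem~\ref{co-facts}(b--c) applies.

Part~(b): in case~(A), the terms of $\pi_*\cF^\bu$ are flat cotorsion
pro-sheaves.
We have $\pi_!((\cF^\bu)^\sharp)=(\pi_*\cF^\bu)^\sharp$ and
$\Gamma(X_n,\,\cN\ot\pi_*\cF^\bu)=\Gamma(Y_n,\,\pi^*\cN\ot\cF^\bu)$.
It remains to apply Proposition~\ref{absolute}.

In case~(F), Proposition~\ref{key} says that
$H^\bu=(\cF^\bu)^\sharp[\fW]$ is a complex of $\fX$-flat cotorsion
contramodules.
Hence $(\pi w)_!H^\bu=((\pi w)_*H^\bu)^\sharp$, where $(\pi w)_*H^\bu$ is a
complex of flat cotorsion pro-sheaves.
By Proposition~\ref{absolute}, the complex $(\pi w)_!H^\bu$ is
contraacyclic if and only if all the complexes $w^*\pi^*\cN\ot H^\bu$ are
acyclic.
By Proposition~\ref{key} and Lemma~\ref{descent}(a), these compute
$$
 \boR\Hom_{Y_n}(w_*\cO_{W_n},\,\pi^*\cN\ot\cF^\bu).
$$
If $\pi^*\cN\ot\cF^\bu$ is acyclic, this vanishes for every~$w$.
The converse follows from Lemma~\ref{descent}(b), by taking $w=p$.
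\end{proof}

Taking cones, we may allow $\cN$ to be a finite complex of coherent
sheaves in both criteria.
We call a complex of $\pi$-special pro-sheaves $\cF^\bu$ semiacyclic
if $(\cF^\bu)^\sharp$ is.

\begin{cor} \label{models}
\textup{(a)} The category\/ $\sD^\sico_\fX(\fY\tors)$ is the quotient of the
homotopy category of injective torsion sheaves by its semiacyclic objects.
The category\/ $\sD^\sictr_\fX(\fY\ctrh)$ is the quotient of the homotopy
category of $\pi$-special pro-sheaves by its semiacyclic objects. \par
\textup{(b)} When both\/ \textup{(A)} and\/~\textup{(F)} hold, the two
definitions of semiacyclicity agree.
\end{cor}

\begin{proof}
Part~(a) follows from Theorem~\ref{co-facts}(a) and Lemmas
\ref{sharp-ff} and~\ref{resolutions}, by the standard lemma on Verdier
quotients~\cite[Lemma~1.6]{Pkoszul}.
The same resolutions reduce part~(b) to a complex of injective torsion
sheaves or of $\pi$-special pro-sheaves.
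Suppose that such a complex is semiacyclic in the sense of~(A).
Then its direct image on $\fX$ is contractible: it is either a coacyclic
complex of injectives, or a complex to which Proposition~\ref{absolute}
applies.
So the test complexes of Proposition~\ref{criteria} have contractible
direct images, and they are acyclic since $\pi$ is affine.
Conversely, the terms of the test complexes have no higher cohomology.
When the cohomological dimension is finite, an acyclic complex of such
sheaves has an acyclic complex of global sections.
\end{proof}

\Section{Dualizing Complexes and the Correspondence Theorem}

For a complex of torsion sheaves $\cD^\bu$ on $\fX$ and a finite complex
of coherent sheaves $\cN^\bu$ on $X_n$, put
$\boD\cN^\bu=\cHom(\cN^\bu,\cD^\bu)$.
We call $\cD^\bu$ a \emph{dualizing complex} if the following conditions
hold:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
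\item the functors $\cHom({-},\cD^j)$ are exact on coherent sheaves;
\item for every coherent sheaf $\cN$ on $X_n$, there are a finite complex
of coherent sheaves $\cL^\bu$ on $X_n$ and a morphism
$\cN\ot\cL^\bu\rarrow\cD^\bu$ such that the induced morphisms
$\cL^\bu\rarrow\boD\cN$ and $\cN\rarrow\boD\cL^\bu$ have coacyclic cones
in $X_n\qcoh$.
\end{enumerate}
These conditions are weaker than the usual ones, as the following
examples show.

\begin{ex} \label{dualizing-examples}
(1)~Let all $X_n$ be Noetherian, and let $\cD^\bu$ be a complex of
injective torsion sheaves.
Suppose that every $\cD^\bu_{(n)}$ is homotopy equivalent to a bounded
below injective resolution of a dualizing complex on $X_n$ in the
classical sense.
This includes the dualizing complexes of~\cite[Chapter~4]{Psemten}.
Condition~(i) holds by injectivity.
In~(ii), take for $\cL^\bu\rarrow\boD\cN$ a quasi-isomorphism from
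a finite complex of coherent sheaves.
By biduality, both cones are homotopy equivalent to bounded below acyclic
complexes.

(2)~Suppose given dualizing complexes $\omega_n$ on Noetherian $X_n$ with
$\boR\cHom(\cO_{X_n},\omega_{n+1})\simeq\omega_n$; they exist, e.~g., for
schemes of finite type over a field.
The functor $\cHom(\cO_{X_n},{-})$ preserves minimal complexes of
injectives.
So the minimal injective resolutions of the $\omega_n$ fit together into
a complex as in~(1).

(3)~A dualizing complex of fp-injective modules over a coherent
commutative ring, in the sense of~\cite[Section~4]{Pfp}, satisfies (i) by
definition.
It satisfies (ii) by~\cite[Theorem~3.1]{Pfp}.
\end{ex}

Below, tensor products of complexes are totalized by direct sums, and all
kinds of $\Hom$ by products.

\begin{lem} \label{coacyclic-negligible}
Let $\cC^\bu$ be a coacyclic complex in $X_n\qcoh$.
Then $\pi^*\cC^\bu\ot\cF^\bu$ is negligible for every complex of
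$\pi$-special pro-sheaves $\cF^\bu$, and $\cHom(\pi^*\cC^\bu,\cJ^\bu)$ is
negligible for every complex of injective torsion sheaves $\cJ^\bu$
on\/~$\fY$.
\end{lem}

\begin{proof}
Consider the contravariant functors on $X_n\qcoh$
$$
 \cK\longmapsto\Gamma(Y_n,\,\cA_n\ot\pi^*\cK\ot\cF^j)^+,\qquad
 \cK\longmapsto\Hom(\cA_n\ot\pi^*\cK,\,\cJ^j).
$$
They are exact and take direct sums to products.
For the first one, this follows from the projection formula, as $\cF^j$ is
$\pi$-special.
Hence they are represented by injective sheaves.
It follows that both $\Gamma(Y_n,\,\cA_n\ot\pi^*\cC^\bu\ot\cF^\bu)^+$ and
$\Hom(\cA_n\ot\pi^*\cC^\bu,\,\cJ^\bu)$ are complexes of morphisms from
$\cC^\bu$ to complexes of injectives.
So they are acyclic.
This proves the first assertion, and the second one follows
by~\eqref{negligible}.
To see that \eqref{negligible} applies, note that the terms of
$\cHom(\pi^*\cC^\bu,\cJ^\bu)$ are direct summands of direct images of
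products of modules $\Hom_{S_n}(E,K)$ with $K$ injective.
The groups $\Ext^{>0}$ from flat modules to these modules vanish.
\end{proof}

We can now prove the correspondence.

\begin{thm} \label{main}
Let $\pi\colon\fY\rarrow\fX$ be a flat morphism of ind-stacks, where\/
$\fX$ is ind-coherent and has a dualizing complex~$\cD^\bu$.
Assume that either $\pi$ is affine, or all the stacks $Y_n$ have finite
cohomological dimension (for example, $\fY$ is an ind-scheme).
Put $\cT^\bu=\pi^*\cD^\bu$.
Then the derived functors
\begin{align*}
 \boR\fHom(\cT^\bu,{-})&\colon\sD^\sico_\fX(\fY\tors)\rarrow
 \sD^\sictr_\fX(\fY\ctrh),\\
 \cT^\bu\odot^\boL{-}\,&\colon\sD^\sictr_\fX(\fY\ctrh)\rarrow
 \sD^\sico_\fX(\fY\tors),
\end{align*}
computed on the resolutions of Corollary~\textup{\ref{models}(a)}, are well
defined and are mutually inverse triangulated equivalences.
\end{thm}

\begin{proof}
For a complex of injective torsion sheaves $\cJ^\bu$ and a complex of
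$\pi$-special pro-sheaves $\cF^\bu$, put
$$
 \Psi\cJ^\bu=\cH(\cT^\bu,\cJ^\bu),\qquad\Phi\cF^\bu=\cT^\bu\ot\cF^\bu.
$$
Then $(\Psi\cJ^\bu)^\sharp=\fHom(\cT^\bu,\cJ^\bu)$ and
$\Phi\cF^\bu=\cT^\bu\odot(\cF^\bu)^\sharp$.
The terms of $\cT^\bu$ are $\fX$-fp-injective by~(i) and the flatness
of~$\pi$.
By Corollary~\ref{special}, the terms of both $\Psi\cJ^\bu$ and
$\Phi\cF^\bu$ are $\pi$-special.
Lemmas \ref{pro-hom} and~\ref{X-flat}(a), together with
Corollary~\ref{special}(a), give isomorphisms of complexes
\begin{align*}
 \Hom(\Phi\cF^\bu,\cJ^\bu)&\simeq\Hom(\cF^\bu,\Psi\cJ^\bu),\\
 \cHom(\pi^*\cN^\bu,\Phi\cF^\bu)&\simeq\pi^*\boD\cN^\bu\ot\cF^\bu,\\
 \pi^*\cN^\bu\ot\Psi\cJ^\bu&\simeq\cHom(\pi^*\boD\cN^\bu,\cJ^\bu)
\end{align*}
for every finite complex of coherent sheaves $\cN^\bu$ on~$X_n$.

Fix a coherent sheaf $\cN$, and choose $\cL^\bu$ as in~(ii).
Let $(\cN',\cN'')$ be either of the pairs $(\cN,\cL^\bu)$ and
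$(\cL^\bu,\cN)$.
Composing the last two isomorphisms with the maps induced by
$\cN'\rarrow\boD\cN''$ and $\cN''\rarrow\boD\cN'$, we obtain morphisms
\begin{align*}
 \alpha&\colon\pi^*\cN'\ot\cF^\bu\rarrow\cHom(\pi^*\cN'',\Phi\cF^\bu),\\
 \beta&\colon\pi^*\cN'\ot\Psi\cJ^\bu\rarrow\cHom(\pi^*\cN'',\cJ^\bu).
\end{align*}
Their cones are negligible by Lemma~\ref{coacyclic-negligible}.
Letting $\cN$ vary and using both pairs, we conclude from
Proposition~\ref{criteria} that $\Phi$ and $\Psi$ preserve and reflect
semiacyclicity.

Compose $\Phi$ with the injective resolution functor provided by
Theorem~\ref{co-facts}(a).
By the first isomorphism above, the result is left adjoint to $\Psi$ as a
functor between the homotopy categories of $\pi$-special pro-sheaves and
of injective torsion sheaves.
Both functors preserve semiacyclicity, so the adjunction descends to
the Verdier quotients.
By Corollary~\ref{models}(a), this defines the two derived functors and
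makes them adjoint.

The counit is represented by the evaluation morphism
$e\colon\Phi\Psi\cJ^\bu\rarrow\cJ^\bu$.
Take $\cF^\bu=\Psi\cJ^\bu$ and $(\cN',\cN'')=(\cL^\bu,\cN)$.
Then
$$
 \beta=\cHom(\pi^*\cN,e)\circ\alpha,
$$
because both sides are adjoint to the composition
$$
 \pi^*\cN\ot\pi^*\cL^\bu\ot\Psi\cJ^\bu\rarrow
 \cT^\bu\ot\Psi\cJ^\bu\rarrow\cJ^\bu.
$$
Hence $\cHom(\pi^*\cN,e)$ has a negligible cone for every~$\cN$.
The cone of $e$ has $\pi$-special terms, so it is semiacyclic by
Proposition~\ref{criteria}(a).
Thus the counit is an isomorphism.
By the adjunction identity, the left adjoint functor takes the unit to an
isomorphism.
Since $\Phi$ reflects semiacyclicity, the unit is an isomorphism, too.
\end{proof}

\begin{cor}
\textup{(a)} For any ind-coherent ind-stack\/ $\fX$ with a dualizing
complex $\cD^\bu$, the functors\/ $\boR\fHom(\cD^\bu,{-})$ and
$\cD^\bu\odot^\boL{-}$ are mutually inverse equivalences between\/
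$\sD^\co(\fX\tors)$ and\/ $\sD^\ctr(\fX\ctrh)$. \par
\textup{(b)} Under the assumptions of Theorem~\textup{\ref{main}}, the
category\/ $\sD^\sictr_\fX(\fY\ctrh)$ does not depend on the atlases:
restriction of cosheaves to a smaller atlas induces an equivalence.
\end{cor}

\begin{proof}
Part~(a) is the case $\pi=\mathrm{id}$.
In~(b), Proposition~\ref{criteria}(a) shows that semiacyclicity of a
complex of injective torsion sheaves does not depend on the atlases.
Restriction of cosheaves preserves semiacyclicity and commutes with
$\fHom(\cT^\bu,{-})$.
\end{proof}

\begin{ex}
Let $G$ be a split reductive group over a field, with a Borel
subgroup~$B$.
The affine Grassmannian $\fX=G((z))/G[[z]]$ has a dualizing complex by
Example~\ref{dualizing-examples}(2).
Theorem~\ref{main} applies to $\fX$ itself and to the flat affine morphism
$G((z))\rarrow\fX$.
It also applies to $G((z))/B[[z]]\rarrow\fX$, whose fiber is the arc
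scheme of the flag variety.
Unless $G$ is a torus, this fiber is neither affine nor of finite type.
\end{ex}

\begin{ex} \label{counterex}
One cannot simply omit conditions (A) and~(F).
Let $X=\Spec k$ for a field of characteristic $\ell>0$, and let
$Y=B\mathbb G_a$, with the atlas generated by $p\colon\Spec k\rarrow Y$.
If semiacyclicity is defined as in case~(F), it means acyclicity on both
sides.
Sheaves on $Y$ are comodules over the coalgebra $C=k[t]$, and the value of
$\boR\fHom(\cO_Y,\cO_Y)$ on the chart $p$ computes $\Ext^*_C(C,k)$.
Now $C$ is the union of the tensor powers $C_1^{\ot r}$ of the coalgebra
$C_1$ dual to $k[x]/(x^\ell)$.
The map $\Ext^*_{C_1}(C_1,k)\rarrow\Ext^*_{C_1}(k,k)$ is zero.
By the K\"unneth formula, the tower $\Ext_C^*(C_1^{\ot r},k)$ has zero
transition maps, so $\Ext^*_C(C,k)=0$.
Thus $\boR\fHom(\cO_Y,{-})$ annihilates the nonzero object~$\cO_Y$
(cf.~\cite[Section~0.2.7]{Psemi}).
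\end{ex}

\Section{The Functor of Semihomomorphisms} \label{semihom-secn}

It remains to derive the functor $\fHom$ in both of its arguments.
We keep the assumptions of Theorem~\ref{main}.
Call a complex of injective torsion sheaves on $\fY$ \emph{semiinjective}
if all morphisms to it from semiacyclic complexes are homotopic to zero.

\begin{thm} \label{rhom}
\textup{(a)} Every complex of torsion sheaves on\/ $\fY$ has a morphism
with semiacyclic cone to a semiinjective complex. \par
\textup{(b)} If $\cM^\bu$ is semiacyclic and $\cJ^\bu$ is semiinjective,
then the complex of cosheaves\/ $\fHom(\cM^\bu,\cJ^\bu)$ is semiacyclic. \par
Consequently, semiinjective resolutions of the second argument define a
functor
$$
 \boR\fHom\colon\sD^\sico_\fX(\fY\tors)^{\mathsf{op}}\times
 \sD^\sico_\fX(\fY\tors)\rarrow\sD^\sictr_\fX(\fY\ctrh).
$$
\end{thm}

\begin{proof}
Part~(a): the semiacyclic complexes form the kernel of a
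coproduct-preserving triangulated functor from $\sD^\co(\fY\tors)$ to a
product of a set of copies of $\sD^\co(\fX\tors)$.
These categories are well generated by Theorem~\ref{co-facts}(a).
The kernel of such a functor is again well
generated~\cite[Sections~7.4--7.5]{Kra}, so its inclusion has a right
adjoint by Brown representability.
The cone of the adjunction morphism is right orthogonal to the kernel.
Represented by a complex of injectives, it is the required resolution.

Part~(b): choose a right resolution of $\cM^\bu$ by complexes of
injectives, and totalize it by direct sums.
The result has $\pi$-special terms.
Dually to the proof of Lemma~\ref{resolutions}, the cone of the morphism
from $\cM^\bu$ to it is obtained from totalizations of short exact
sequences by cones and direct sums.
So this cone is coacyclic, and $\fHom({-},\cJ^\bu)$ takes it to a
contraacyclic complex.
Hence we may assume that the terms of $\cM^\bu$ are $\pi$-special.

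Then $\cH(\cM^\bu,\cJ^\bu)$ is a complex of $\pi$-special pro-sheaves.
For a coherent sheaf $\cN$ on $X_n$, Lemma~\ref{pro-hom} gives
$$
 \pi^*\cN\ot\cH(\cM^\bu,\cJ^\bu)\simeq\cHom(\cK^\bu,\cJ^\bu),
 \quad\text{where }\cK^\bu=\cHom(\pi^*\cN,\cM^\bu).
$$
We must show that this complex is negligible.
As in the proof of Lemma~\ref{coacyclic-negligible}, it suffices that
$\Hom(\cA_n\ot\cK^\bu,\,\cJ^\bu)$ be acyclic, and hence that
$\cA_n\ot\cK^\bu$ be semiacyclic.

For every coherent sheaf $\cN'$ on $\fX$, the complex
$\cHom(\pi^*\cN',\cK^\bu)=\cHom(\pi^*(\cN'\ot\cN),\cM^\bu)$ is negligible.
So the direct images of $\cK^\bu$ that occur in the definition of
semiacyclicity are pure acyclic.
They are coacyclic by Theorem~\ref{co-facts}(b).
Thus $\cK^\bu$ is semiacyclic, which settles case~(A).
In case~(F), we have $\cA_n\ot\cK^\bu=p_*p^*\cK^\bu$.
By base change, the condition for this complex at a chart $\fW$ is the
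condition for $\cK^\bu$ at the chart $\fW\times_\fY\fV$.
\end{proof}

As with the semitensor product in~\cite[Section~6]{Pfp}, we now use the
correspondence to define the functor of \emph{semihomomorphisms}:
$$
 \SemiHom(\cM^\bu,\fP^\bu)=
 \boR\fHom(\cM^\bu,\,\cT^\bu\odot^\boL\fP^\bu)
 \in\sD^\sictr_\fX(\fY\ctrh).
$$
By Theorem~\ref{main}, there are natural isomorphisms
\begin{gather*}
 \SemiHom(\cT^\bu,\fP^\bu)\simeq\fP^\bu,\\
 \SemiHom(\cM^\bu,\boR\fHom(\cT^\bu,\cK^\bu))\simeq
 \boR\fHom(\cM^\bu,\cK^\bu).
\end{gather*}
This functor can also be computed on charts.
Represent $\fP^\bu$ as $\fHom(\cT^\bu,\cJ^\bu)$ with $\cJ^\bu$
semiinjective, and let $\cG^\bu$ be a complex of flat pro-sheaves
on~$\fY$.
By the projection formula, $\SemiHom(\cT^\bu\ot\cG^\bu,\,\fP^\bu)$ is then
represented by the complex of cosheaves
$\fW\longmapsto\Hom^{\cO(\fW)}(w^*\cG^\bu,\fP^\bu[\fW])$.

\end{document}
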